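# Optimal time bound for dynamic quantum phase transitions in multiband parity-time-symmetric quenches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how soon a change of winding number must produce a dynamic quantum phase transition in non-Hermitian Su-Schrieffer-Heeger chains with any number of bands. If the positive post-quench energies lie in a compact set $\mathcal S$, the Loschmidt amplitude vanishes no later than the first time at which $\cos Et\le0$ for all $E\in\mathcal S$. We prove that this bound is optimal for every $\mathcal S$. In particular, topology enforces a zero whenever the largest positive energy is at most three times the smallest. For any larger allowed ratio, there are parity-time ($\mathcal{PT}$) symmetric quenches between distinct topological phases whose rate function is analytic at all times, although the analogues of fixed points remain. We give an explicit example with ten bands.

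---

Dynamic quantum phase transitions (DQPTs) are singularities in time of the Loschmidt rate function, caused by real-time Fisher zeros of the Loschmidt amplitude [1]. In Hermitian two-band chains they occur whenever a quench changes the winding number [2,3]. Qiu, Deng, Hu, Xue and Yi [4] extended this result to the $\mathcal{PT}$-symmetric Su-Schrieffer-Heeger (SSH) model. They showed that a change $\Delta\nu$ of winding number creates at least $|\Delta\nu|$ fixed points of each of two kinds, and that a Fisher zero lies between fixed points of different kinds. Later non-Hermitian criteria also concern two bands [5,6].

Less is known for more bands. Huang and Balatsky [7] related DQPTs to nodes of wave-function overlaps, assuming ergodic phases. Mendl and Budich [8] found Chern-insulator quenches without DQPTs, in which one filled band stays close to a trivial final band. They left criteria for several filled bands open. Multiband chains have been studied numerically [9]. Recently, chiral symmetry was shown to split the Hermitian Loschmidt matrix into two blocks [10], whose winding numbers were related to $\Delta\nu$ for two bands [11].

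This leaves a basic question. When half of many bands are filled, does a change of winding number still force a DQPT, and by what time?

In this work we find the exact worst-case time of the first Fisher zero, for every set of allowed post-quench energies and with no ergodicity assumption. The upper bound contains the DQPT theorem of Ref. [4] as its two-band case. The matching lower bound is the harder part. It shows that the two-band rule fails in general, even for Hermitian chains.

*Multiband $\mathcal{PT}$-symmetric SSH model:—* We consider $2N\times2N$ Bloch Hamiltonians $H(k)$ that are real-analytic in $k$ and have no eigenvalue on the imaginary axis. We require pseudo-anti-Hermiticity [12], $\Gamma H^\dagger\Gamma=-H$, with $\Gamma=\mathrm{diag}(1_N,-1_N)$. The main example is

$$
H(k)=\begin{pmatrix} iu & D^\dagger(k)\\ D(k) & -iu\end{pmatrix},\tag{1}
$$

where the gain-loss rate $u\ge0$ is smaller than all singular values of $D$. For $D^T=D$, it commutes with $\mathcal{PT}$, which exchanges the sublattices and conjugates. The model of Ref. [4] has $N=1$ and $D=v+we^{ik}$.

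We fill the bands whose energies have negative real part. They span a subspace $\{(a,-qa):a\in\mathbb C^N\}$ with $q(k)$ unitary (Sec. A of the Supplemental Materials). The winding number $\nu$ is that of $\det q$, which for Eq. (1) equals that of $\det D$. For a quench from $H^{\rm i}$ to $H^{\rm f}$ we write $\Delta\nu=\nu^{\rm i}-\nu^{\rm f}$.

The spectrum of $H^{\rm i}$ may be complex. We take $H^{\rm f}$ in the $\mathcal{PT}$-symmetry-preserving regime, meaning that it has an analytic metric $\eta(k)>0$ with $\eta H^{\rm f}=H^{{\rm f}\dagger}\eta$ [13]. The metric can always be normalized so that $\Gamma\eta\Gamma=\eta^{-1}$, and we do so. The final energies are then real, $\pm E_j(k)$ with $E_j>0$. If the columns of $\Psi$ span the initial filled subspace, the Loschmidt amplitude and rate function are

$$
\mathcal G_k(t)=\frac{\det(\Psi^\dagger\eta\, e^{-iH^{\rm f}t}\Psi)}{\det(\Psi^\dagger\eta\Psi)},\qquad g(t)=-\oint\frac{dk}{2\pi}\ln|\mathcal G_k(t)|^2 .\tag{2}
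$$

For $N=1$ this is the associated-state amplitude of Ref. [4], normalized to one at $t=0$. For Hermitian $H^{\rm f}$ and $\eta=1$, it is the usual overlap of Slater determinants. A Fisher zero is a real pair $(k,t)$ with $\mathcal G_k(t)=0$.

*Reducing the non-unitary dynamics:—* After the transformation by $\eta^{1/2}$ and a gauge change, the final Hamiltonian becomes $h=\sigma_x\otimes\Omega(k)$, where $\Omega>0$ has eigenvalues $E_j$. The initial subspace becomes $\{(a,-Wa)\}$, where $W(k)$ is unitary and $\det W$ winds $\Delta\nu$ times (Sec. A).

We now use the half-time factorization of Refs. [10,11]. The projector $P$ on the initial subspace satisfies $1-2P=\begin{pmatrix}0&W^\dagger\\W&0\end{pmatrix}$. Since $\det e^{iht/2}=1$,

$$
\mathcal G_k=\det(1-P+Pe^{-iht})=\det\!\left[\cos\tfrac{ht}2+i(1-2P)\sin\tfrac{ht}2\right].
$$

The last matrix is block diagonal. With $c=\cos(\Omega t/2)$ and $s=\sin(\Omega t/2)$,

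$$
\mathcal G_k(t)=f_+(k,t)f_-(k,t),\qquad f_\pm=\det(c+iW^{\pm1}s).\tag{3}
$$

As $c$ and $s$ commute, $f_-(k,t)=\overline{f_+(k,-t)}$.

*Fixed points in multiband dynamics:—* If $Wa=a$, the filled mode $(a,-a)$ stays in the negative-energy bands of $h$ forever. If $Wa=-a$, the filled mode $(a,a)$ stays in the positive-energy bands. For $N=1$, these are the two kinds of fixed points of Ref. [4]. For every $N$,

$$
\sum_k\dim\ker[W(k)\mp1]\ge|\Delta\nu| .\tag{4}
$$

This is a standard Maslov-index count [14]. Take the eigenphases of $\pm W$ in $[0,2\pi)$. Their sum is continuous except where $\pm W$ has eigenvalue $1$, and there it jumps by at most $2\pi$ times the multiplicity. These jumps must cancel the total phase change $2\pi\Delta\nu$.

The fixed-point count therefore survives for any number of bands. We will see that it no longer implies a DQPT.

*Dynamic vortex charge:—* The dynamic Chern numbers of Ref. [4] rely on periodic evolution, which is lost for $N>1$. We use the winding of $f_\pm$ instead. For a continuous periodic function $\tau(k)>0$, let $Q_\pm$ be the winding number of $f_\pm(k,\tau(k))$. Since $f_\pm(k,0)=1$, this is the total vorticity of $f_\pm$ in the region $0\le t\le\tau(k)$.

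**Proposition.** *Let $\Delta\nu\ne0$, and suppose that*

$$
\cos[E_j(k)\tau(k)]\le0\quad\text{for all }j,k.\tag{5}
$$

*Then there is a Fisher zero with $0<t\le\tau(k)$. If the inequalities are strict, then $Q_\pm=\pm\Delta\nu$, and $g$ is nonanalytic at some time $0<t\le\max\tau$.*

*Proof.* On the curve $t=\tau(k)$, Eq. (5) says that $s$ is invertible and $\|cs^{-1}\|\le1$. There

$$
c+iW^{\pm1}s=(1-ics^{-1}W^{\mp1})\,iW^{\pm1}s .
$$

The matrix $1-i\rho\, cs^{-1}W^{\mp1}$ is invertible for $0\le\rho<1$. If $f_\pm$ has no zero on the curve, it is also invertible at $\rho=1$, so its determinant does not wind. The determinant of $s$ is real and nonzero. Hence $Q_\pm=\pm\Delta\nu\neq0$, and $f_\pm$ vanishes below the curve. So there is a zero either on the curve or below it. Strict inequalities exclude zeros on the curve. Section B shows that $Q_+\ne0$ makes $g$ nonanalytic, however degenerate the zeros are. ∎

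For $N=1$, the choice $\tau=\pi/E(k)$ always works, which recovers the DQPTs of Ref. [4].

*Dynamic quantum phase transition:—* For a nonempty compact set $\mathcal S\subset(0,\infty)$, define

$$
T_*(\mathcal S)=\min\{t>0:\ \cos Et\le0\ \text{ for all }E\in\mathcal S\},\tag{6}
$$

with $T_*=\infty$ if no such time exists. Our main result is that $T_*$ is exactly the worst-case time of the first Fisher zero.

**Theorem.**

*(a) If $T_*(\mathcal S)<\infty$, every quench with $\Delta\nu\neq0$ and all $E_j(k)\in\mathcal S$ has a Fisher zero with $0<t\le T_*(\mathcal S)$.*

*(b) Let $0<T<T_*(\mathcal S)$, and prescribe any $\Delta\nu\ne0$ and any rates $u^{\rm i},u^{\rm f}\ge0$. There is a quench between $\mathcal{PT}$-symmetric chains of the form (1), with these parameters and all $E_j\in\mathcal S$, that has no Fisher zero for $|t|\le T$. Both chains have real spectra and hopping range at most $|\Delta\nu|$.*

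*(c) If $T_*(\mathcal S)=\infty$ and $\mathcal S$ consists of multiples of one frequency $\omega$, the quench in (b) can be chosen with no Fisher zero at any time. Its rate function is analytic on the whole real axis.*

Part (a) is the Proposition with $\tau=T_*$. Part (b) is proved in Secs. C and D. Part (c) follows by taking $T=\pi/\omega$, because $\mathcal G_k$ then has period $2\pi/\omega$.

**Corollary.** *Let $\Delta\nu\neq0$.*

*(i) If $\max_jE_j(k)\le3\min_jE_j(k)$ at each $k$, there is a Fisher zero by the time $\pi/(2E_{\min})$, where $E_{\min}=\min_{j,k}E_j(k)$. If the inequality is strict, $g$ is nonanalytic by that time.*

*(ii) The constant $3$ is optimal. Every interval $[E_{\min},E_{\max}]$ with $E_{\max}>3E_{\min}>0$ contains the positive final spectrum of a quench that never has a Fisher zero.*

*(iii) Flat final bands with at most three distinct positive energies always give a Fisher zero. The four energies $\omega,2\omega,3\omega,4\omega$, with suitable degeneracies, need not.*

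*Proof.* For (i), take $\tau(k)=\pi/[2\min_jE_j(k)]$. In the strict case, multiply $\tau$ by $1+\delta$ and let $\delta\to0$. The bound persists because the singular set of $g$ is closed.

For (ii), choose an integer $r\geq1$ with $3+1/r\le E_{\max}/E_{\min}$. Put $\omega=E_{\min}/r$ and $\mathcal S=\{r,r+1,\dots,3r+1\}\,\omega$. Suppose that $\cos j\theta\le0$ for all these $j$, where by symmetry $0\le\theta\le\pi$. An even $j$ excludes $\theta=\pi$. Steps shorter than $\pi$ cannot jump over an interval on which the cosine is positive, so all the points $j\theta$ lie in one interval of length $\pi$. Then $(2r+1)\theta\le\pi$, which gives $\cos r\theta>0$, a contradiction. Hence $T_*=\infty$, and part (c) applies.

For (iii), $\cos Et\le0$ means that $Et/2\pi$ is at distance at least $1/4$ from the integers. The lonely runner theorem for three speeds states that this holds simultaneously at some time for any three positive reals $E$ [15]. The four-level case is $r=1$ above. ∎

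*A ten-band quench without transitions:—* The failure already occurs in a Hermitian chain with nearest-neighbor hopping. Let $\epsilon=9/10$ and $Z_0=\epsilon+3/[2(1+\epsilon)]$, and define

$$
e_1=(1,0,0,0,0)^T,\quad e_2=\frac{(0,1,\sqrt\epsilon,0,0)^T}{\sqrt{1+\epsilon}},\quad e_3=\frac{(0,0,0,1,\sqrt\epsilon)^T}{\sqrt{1+\epsilon}},
$$

$$
n=\frac1{\sqrt{Z_0}}\left(i\sqrt\epsilon\,e_1+\frac{e_2+e_3/\sqrt2}{\sqrt{1+\epsilon}}\right).
$$

In Eq. (1) take $u=0$ and

$$
D^{\rm i}=2e_2e_2^T+2e_3e_3^T-1+(e^{ik}-1)nn^T,\qquad D^{\rm f}=\mathrm{diag}(1,2,3,4,6).\tag{7}
$$

Then $\nu^{\rm i}=1$ and $\nu^{\rm f}=0$. With $y=e^{it}$, Sec. E gives

$$
|f_+|=\frac{|1+\epsilon y|\,|1+\epsilon y^2|}{(1+\epsilon)^2}\left|\cos\frac k2-i\frac{Z(t)}{Z_0}\sin\frac k2\right|,\tag{8}
$$

$$
Z(t)=\epsilon y+\frac1{y^2+\epsilon y^3}+\frac1{2(y^4+\epsilon y^6)} .
$$

It also shows that $\mathrm{Re}\,Z>1/16$ for all real $t$. The expression inside the last modulus is therefore nonreal unless $\sin(k/2)=0$, where it equals $\pm1$. So $\mathcal G_k(t)$ never vanishes. By Corollary (iii), the smallest example with flat final bands has eight or ten bands.

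*Final remarks:—* A change of winding number always produces fixed modes. Whether it forces a DQPT by a given time is decided by the spectral quantity (6), and the obstruction to a general rule lies in the dynamical phases.

On a finite time window, the absence of zeros survives all sufficiently small perturbations of the chains (1). Arbitrarily long delays thus do not require exactly flat or commensurate bands.

Several questions remain. The number of bands in part (b) depends on $\mathcal S$ and $T$, and we have not bounded it. For a given dispersive chain that admits no curve (5), the Theorem does not decide whether zeros appear at late times. Final Hamiltonians with complex spectra are not covered, and the upper bound is proved for the amplitude (2) only. The example (7) is Hermitian, so it applies equally to the other conventions of Refs. [5,6].

## Supplemental Materials

Here we derive the reduction, show that vortex charge implies nonanalyticity, prove part (b) of the Theorem, and verify the example.

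### A. Winding number and biorthogonal metric

Pseudo-anti-Hermiticity gives $e^{\lambda H^\dagger}\Gamma e^{\lambda H}=\Gamma$ for real $\lambda$. Filled vectors decay under $e^{\lambda H}$ as $\lambda\to\infty$. Hence the filled subspace is *neutral*: $\psi^\dagger\Gamma\psi'=0$ on it. So is the empty subspace, by $\lambda\to-\infty$.

A neutral subspace contains no nonzero vector $(0,b)$, so its dimension is at most $N$. Both subspaces therefore have dimension $N$, and the filled one is a graph $\{(a,-qa)\}$. Neutrality makes $q$ unitary, and $q$ is analytic because the spectral projector is.

For Eq. (1), write $H_0=H|_{u=0}$. Direct substitution gives

$$
q=D(D^\dagger D)^{-1}\big(\sqrt{D^\dagger D-u^2}+iu\big),\qquad 
\eta=(1-u^2H_0^{-2})^{-1/2}(1-iu\Gamma H_0^{-1}).\tag{S1}
$$

Thus $\det q$ winds like $\det D$. This metric is normalized, and

$$
\eta H=\eta^{1/2}H\eta^{-1/2}=H_0(1-u^2H_0^{-2})^{1/2}.
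$$

For $N=1$, it equals $\sum_\mu|\chi_\mu\rangle\langle\chi_\mu|$ with the left eigenvectors of Ref. [4].

In general, if $\eta_0$ is an analytic metric, so is $\eta_1=\Gamma\eta_0^{-1}\Gamma$. Since $\eta_0^{-1}\eta_1$ commutes with $H^{\rm f}$, the geometric mean $\eta=\eta_0(\eta_0^{-1}\eta_1)^{1/2}$ is also a metric. It is normalized because the geometric mean is symmetric and commutes with inversion and unitary conjugation.

Normalization gives $\eta^\lambda\Gamma\eta^\lambda=\Gamma$. The maps $\eta^\lambda$, $0\le\lambda\le\frac12$, therefore deform neutral subspaces into neutral subspaces and preserve winding numbers.

The matrix $\eta^{1/2}H^{\rm f}\eta^{-1/2}$ is Hermitian and anticommutes with $\Gamma$. Write its lower-left block in polar form as $q_1\Omega$. Its filled subspace is $\{(a,-q_1a)\}$, so $\det q_1$ winds $\nu^{\rm f}$ times. The transformed initial subspace is $\{(a,-q_2a)\}$, where $\det q_2$ winds $\nu^{\rm i}$ times. The gauge change $\mathrm{diag}(1,q_1^\dagger)$ gives $h=\sigma_x\otimes\Omega$ and $W=q_1^\dagger q_2$. Equation (2) becomes the ordinary overlap for these data.

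### B. Vortex charge and nonanalyticity

Suppose that $g$ is analytic at every point of $[0,\max\tau]$. We show that $Q_+=0$.

Fix $t_0$ in this interval and put $\xi=t-t_0$. Since $g(t_0)$ is finite, $\mathcal G_k(t_0)$ has finitely many real zeros. Near each of them, Weierstrass preparation writes $f_\pm$ as a nonvanishing analytic function times $\prod_m[k-\kappa_m(t)]$.

Shift the zero to $k=0$. For $|\kappa|<\delta$,

$$
\int_{-\delta}^{\delta}\ln|k-\kappa|\,dk=\pi|\mathrm{Im}\,\kappa|+\mathrm{Re}\,\Phi(\kappa),
$$

where $\Phi=(\delta-\kappa)\ln(\delta-\kappa)+(\delta+\kappa)\ln(\delta+\kappa)-2\delta$ is holomorphic. The symmetric sum $\sum_m\Phi(\kappa_m)$ is analytic in $t$. Hence

$$
g(t)=\text{analytic}-\sum_m|\mathrm{Im}\,\kappa_m(t)|,\tag{S2}
$$

with the sum running over the roots of both factors near all the real zeros.

Group the roots into Puiseux cycles $\kappa=p(\xi)+b\,\xi^\beta+\cdots$, where $\beta$ is the first noninteger exponent and $b\ne0$. If there is no such exponent, $\kappa=p(\xi)$ is analytic. For real $\xi$ there are four cases.

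1. $\mathrm{Im}\,p$ has even leading order. The cycle stays on one side of the real axis and touches it only at $\xi=0$. Its contribution to the sum is $\pm\mathrm{Im}\sum\kappa$, which is analytic.
2. $\kappa=p(\xi)$ is identically real. It contributes zero.
3. $\mathrm{Im}\,p$ has odd leading order $l$. The contribution is of exact order $|\xi|^l$.
4. $\mathrm{Im}\,p\equiv0$ and $\beta$ exists. The contributions at $\xi$ and $-\xi$ add up to exact order $|\xi|^\beta$, because $b$ and $be^{i\pi\beta}$ are not both real.

Let $\phi$ be the total contribution of cases 3 and 4. All its terms are nonnegative. If either case occurs, $\phi(\xi)+\phi(-\xi)$ is therefore of exact order $|\xi|^\alpha$, with $\alpha$ not an even integer. This contradicts analyticity, so only cases 1 and 2 occur.

For small $\xi\neq0$ of either sign, the number of real zeros of $\mathcal G_k(t)$, with multiplicity, now equals the number of case-2 roots. This number is thus constant on the interval, apart from finitely many times. It vanishes near $t=0$, so case 2 never occurs.

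All zeros are then isolated and consist of case-1 cycles. For a cycle in the closed upper half-plane, replacing $k$ by $k-i\rho$ with $\rho>0$ removes the zero of its polynomial without creating one on a surrounding contour. For the lower half-plane use $k+i\rho$. Every vorticity vanishes, so $Q_+=0$. ∎

### C. A resolvent with positive imaginary part

Let $T<T_*(\mathcal S)$ and $J=[-T,T]$. By compactness, there are finitely many $E_1,\dots,E_d\in\mathcal S$ such that

$$
\text{for every }t\in J,\quad\cos E_jt>0\ \text{ for some }j.\tag{S3}
$$

Put $z_j(t)=ie^{iE_jt}$, so that $\mathrm{Im}\,z_j=\cos E_jt$. Let $\mathcal C$ be the set of functions

$$
m(t)=v^T[X-z(t)]^{-1}v,\qquad z(t)=ie^{i\Omega t}\oplus0 .\tag{S4}
$$

Here $v$ is a real vector and $X$ is a real symmetric matrix. The matrix $\Omega$ is diagonal with entries among the $E_j$, with repetitions allowed, and the zero block has any size. We require $X-z(t)$ to be invertible throughout $J$. These functions are finite-dimensional versions of the Nevanlinna representations of Ref. [16], and the operations below are the series and parallel connections of circuit theory.

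Direct sums show that $\mathcal C$ is a convex cone. It contains all real constants, and $1/(x-z_j)$ for real $x\neq\pm1$. If $m\in\mathcal C$ has no zero on $J$, then $-1/m\in\mathcal C$. To see this, replace $X$ by $\begin{pmatrix}X&v\\v^T&0\end{pmatrix}$, enlarge the zero block by one, and replace $v$ by the last basis vector. In particular, $z_j\in\mathcal C$.

**Lemma.** *Under (S3), some $m\in\mathcal C$ satisfies $\mathrm{Im}\,m>0$ throughout $J$.*

*Proof.* Suppose not. The Hahn-Banach theorem separates the cone $\{\mathrm{Im}\,m\}$ from the open cone of strictly positive continuous functions. This gives a probability measure $\mu$ on $J$ with

$$
\int\mathrm{Im}\,m\,d\mu\le0\quad\text{for all }m\in\mathcal C.\tag{S5}
$$

We will violate (S5) with a sharply peaked element of $\mathcal C$.

*Step 1: choosing the peak.* Let $M\subset J$ be the relatively open set on which the numbers $\cos E_jt$ take both strict signs. Outside $M$, (S3) gives $\sum_j\cos E_jt>0$. Applying (S5) to $\sum_jz_j$ shows that $\mu(M)>0$.

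Take a closed interval in $M$ of positive measure, and repeatedly keep a half with at least half the measure. The limit point $t_0\in M$ satisfies

$$
\mu([t_0-r,t_0+r])\ge c_0r\tag{S6}
$$

for some $c_0>0$ and all small $r$. Choose $a,b$ with $\mathrm{Im}\,z_a(t_0)>0>\mathrm{Im}\,z_b(t_0)$.

*Step 2: the triple $(m,m',m'')(t_0)$ takes every value in $\mathbb C^3$.* These triples form a convex cone. If it were proper, some nonzero functional $\ell(m)=\mathrm{Re}\sum_{l=0}^2\alpha_l\,m^{(l)}(t_0)$ would be nonpositive on $\mathcal C$. The real constants force $\mathrm{Re}\,\alpha_0=0$.

For $j=a,b$, the function $L_j(x)=\ell[1/(x-z_j)]$ is continuous and nonpositive on $\mathbb R$. We have

$$
\int_{-R}^R\frac{dx}{x-z}\to i\pi\,\mathrm{sgn}\,\mathrm{Im}\,z\qquad(R\to\infty),
$$

locally uniformly for nonreal $z$. So the integrals of $L_a$ and $L_b$ are $-\pi\,\mathrm{Im}\,\alpha_0$ and $+\pi\,\mathrm{Im}\,\alpha_0$. Both must vanish, which gives $\alpha_0=0$ and $L_a\equiv0$.

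Now $L_a$ is the real part of

$$
\frac{\alpha_1z_a'+\alpha_2z_a''}{(x-z_a)^2}+\frac{2\alpha_2z_a'^2}{(x-z_a)^3},
$$

evaluated at $t_0$. Its pole is nonreal, so it cannot cancel against the complex conjugate expression. Since $z_a'\neq0$, we get $\alpha_2=\alpha_1=0$, a contradiction.

*Step 3: a function with a double zero at $t_0$.* Write $\mathbf z=(z_1,\dots,z_d)$, and let $O=\{t\in J:\mathbf z(t)=\mathbf z(t_0)\}$, a finite set. We construct $p\in\mathcal C$ with no zeros in $J\setminus O$ and

$$
p(t_0+\xi)=i\xi^2+O(\xi^3).\tag{S7}
$$

For $t\in J\setminus O$, the three vectors

$$
\mathbf z(t)-\mathbf z(t_0),\qquad \mathbf z(t)-\overline{\mathbf z(t_0)},\qquad \mathrm{Im}\,\mathbf z(t)
$$

are nonzero. The first is nonzero by the definition of $O$, and the third by (S3). If the second vanished, every $\cos[E_j(t+t_0)/2]$ would vanish, again contradicting (S3).

Set $\gamma_r=\sum_jr^jz_j\in\mathcal C$ for $r=1,\dots,3d$. Any $d$ of these linear forms are independent, so each of the three vectors is annihilated by at most $d-1$ of them. Hence for each $t\in J\setminus O$, some $\gamma_r(t)$ is nonreal and differs from both $\gamma_r(t_0)$ and $\overline{\gamma_r(t_0)}$.

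Choose distinct reals $x_1,\dots,x_8$ larger than all $|\gamma_r|$. The functions $\psi_{rs}=1/(x_s-\gamma_r)$ belong to $\mathcal C$. Define

$$
\varphi_{rl}=\gamma_r^{\,l}\,\frac{[\gamma_r-\gamma_r(t_0)]^3\,[\gamma_r-\overline{\gamma_r(t_0)}]^3}{\prod_{s=1}^8(x_s-\gamma_r)},\qquad l=0,1 .
$$

By partial fractions, each $\varphi_{rl}$ is a real linear combination of the $\psi_{rs}$. Each vanishes to third order at $t_0$. At every $t\in J\setminus O$, their values span $\mathbb C$ over $\mathbb R$.

By Step 2, choose $m_0\in\mathcal C$ so that $m_0+\sum\psi_{rs}$ satisfies (S7). For all small real $\lambda_{rl}$, the function

$$
p=m_0+\sum\psi_{rs}+\sum\lambda_{rl}\varphi_{rl}
$$

lies in $\mathcal C$, because the coefficients of the $\psi_{rs}$ stay positive. It still satisfies (S7).

For each $t\in J\setminus O$, the equation $p(t)=0$ confines $\lambda$ to an affine subspace of codimension two that depends smoothly on $t$. The union of these subspaces has measure zero. We choose $\lambda$ outside it.

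*Step 4: the contradiction.* The function $p$ depends on time only through $\mathbf z$, so (S7) holds around every point of $O$. There are thus a neighborhood $U$ of $O$ and a constant $c_1>0$ such that $\mathrm{Im}\,p\ge0$ and $\mathrm{Im}\,z_a\ge c_1$ on $U$. On $J\setminus U$, $|p|$ is bounded away from zero.

For small $\delta>0$, the function $p+\delta z_a$ therefore has no zero on $J$. Hence $m_\delta=-1/(p+\delta z_a)\in\mathcal C$, with

$$
\mathrm{Im}\,m_\delta=\frac{\mathrm{Im}\,p+\delta\,\mathrm{Im}\,z_a}{|p+\delta z_a|^2}.
$$

This is positive on $U$, and bounded in modulus outside $U$ by a constant $C$ independent of $\delta$. For $|t-t_0|\le\sqrt\delta$ we have $|p|\le2\delta$, so there it is at least $c_1/(9\delta)$. By (S6),

$$
\int\mathrm{Im}\,m_\delta\,d\mu\ge\frac{c_0c_1}{9\sqrt\delta}-C>0
$$

for small $\delta$. This contradicts (S5). ∎

### D. Topological quenches without Fisher zeros

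We now prove part (b). Take $m$ from the Lemma, with data $X$, $v$, $\Omega$, and let $N$ be the size of $\Omega$. Let $\Pi=(1_N,0)$ select the corresponding block. Since $X-z(0)$ is invertible, we may define

$$
B=(\Pi^T\Pi+iX)^{-1},\qquad K=\Pi B\Pi^T,\qquad W=2K-1 .
$$

The identity $B+B^\dagger=2B^\dagger\Pi^T\Pi B$ gives $K+K^\dagger=2K^\dagger K$. So $W$ is unitary, and it is symmetric because $B$ is.

For any unitary $W=2K-1$,

$$
f_+=e^{-it\,{\rm tr}\,\Omega/2}\det[1+K(e^{i\Omega t}-1)].\tag{S8}
$$

Using $\det(1+YY')=\det(1+Y'Y)$, we obtain

$$
f_+(t)=e^{-it\,{\rm tr}\,\Omega/2}\,\frac{\det[X-z(t)]}{\det[X-z(0)]},\qquad 
\det W=(-1)^N\frac{\overline{\det[X-z(0)]}}{\det[X-z(0)]}.
$$

Now replace $X$ by $X+xvv^T$ with real $x$. This multiplies $\det[X-z(t)]$ by $1+xm(t)$, which is nonzero because $\mathrm{Im}\,m>0$. The resulting symmetric unitaries $W_x$ and amplitudes are

$$
W_x=W_0-\frac{2ix}{1+xm(0)}(\Pi Bv)(\Pi Bv)^T,\qquad 
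f_+(t;x)=f_+(t;0)\,\frac{1+xm(t)}{1+xm(0)} .
$$

Both extend continuously to the circle $x\in\mathbb R\cup\{\infty\}$. The amplitude has no zero for any $x$ on this circle and any $t\in J$. As $x$ goes around, $\arg[1+xm(0)]$ increases by $\pi$, so $\det W_x$ winds $-1$ times. Moreover, all the $W_x$ agree on a fixed hyperplane.

It remains to realize these states with gain and loss. Take the constant matrix $D^{\rm f}=\sqrt{\Omega^2+(u^{\rm f})^2}$ in Eq. (1). Then $\nu^{\rm f}=0$ and $h=\sigma_x\otimes\Omega$. The metric (S1) is independent of $k$ and commutes with $\mathcal{PT}$.

By Sec. A, the subspaces $\eta^{-1/2}\{(a,-W_xa)\}$ have the form $\{(a,-q_xa)\}$, where $q_x$ is unitary and $\det q_x$ winds $-1$ times. Such a graph is $\mathcal{PT}$ invariant exactly when its unitary is symmetric, so $q_x^T=q_x$. The subspaces share a fixed subspace of dimension $N-1$. Therefore

$$
q_x=q_0\big(1-R+e^{i\vartheta(x)}R\big)
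$$

for a fixed rank-one orthogonal projector $R$. Since $\vartheta$ winds, $e^{i\vartheta}$ takes every value on the unit circle.

Finally, set

$$
q^{\rm i}(k)=q_0\big(1-R+e^{ik\Delta\nu}R\big),\qquad D^{\rm i}=(1-iu^{\rm i})\,q^{\rm i}(k).
$$

This Hamiltonian is $\mathcal{PT}$ symmetric, has energies $\pm1$, and has hopping range $|\Delta\nu|$. By (S1), its filled subspace is $\{(a,-q^{\rm i}a)\}$, so $\nu^{\rm i}=\Delta\nu$. Each $q^{\rm i}(k)$ is one of the $q_x$, so $f_+\ne0$ on $J$. Because $J$ is symmetric, also $f_-\ne0$ on $J$. Equation (3) now gives $\mathcal G_k(t)\neq0$ for all $k$ and all $|t|\le T$. ∎

### E. Verification of the ten-band example

In Eq. (7), $W=D^{\rm i}$ and $\Omega=D^{\rm f}$. Put $K_0=e_2e_2^T+e_3e_3^T$ and $W_0=2K_0-1$. The vector $n$ has unit norm and satisfies $W_0\bar n=n$. Thus

$$
W=W_0\,[1+(e^{ik}-1)\bar nn^T]
$$

is unitary, and $\det W$ winds once.

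In (S8) we have $K=K_0+\frac12(e^{ik}-1)nn^T$. Write $w=e^{i\Omega t}$. The matrix $A=1+K_0(w-1)$ fixes $e_1$, and it multiplies $e_2$ and $e_3$ by

$$
\mu_2=\frac{y^2+\epsilon y^3}{1+\epsilon},\qquad \mu_3=\frac{y^4+\epsilon y^6}{1+\epsilon}.
$$

Its determinant is $\mu_2\mu_3$. Consequently,

$$
n^T(w-1)A^{-1}n=\frac1{Z_0}\left[\epsilon(1-y)+\frac{1-\mu_2^{-1}}{1+\epsilon}+\frac{1-\mu_3^{-1}}{2(1+\epsilon)}\right]=1-\frac Z{Z_0}.
$$

The determinant in (S8) is then $\mu_2\mu_3\,[1+\frac12(e^{ik}-1)(1-Z/Z_0)]$, which gives Eq. (8).

For $|y|=1$,

$$
\frac1{y^2+\epsilon y^3}=y^{-2}-\epsilon y^{-1}+\frac{\epsilon^2}{1+\epsilon y},\qquad \mathrm{Re}\,\frac1{1+\epsilon y}\ge\frac1{1+\epsilon}.
$$

Apply these relations to $y$ and to $y^2$. The terms in $\cos t$ cancel, leaving

$$
\mathrm{Re}\,Z\ge\frac{3\epsilon^2}{2(1+\epsilon)}+\Big(1-\frac\epsilon2\Big)\cos2t+\frac12\cos4t .
$$

For $\epsilon=9/10$, completing the square in $\cos 2t$ gives

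$$
\mathrm{Re}\,Z\ge\frac{243}{380}-\frac12-\frac{121}{1600}>\frac1{16}.\qquad∎
$$
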